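\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\pM}{{\partial M}}
\newcommand{\eps}{\varepsilon}

\title{The convexity threshold for the first boundary eigenvalue\\ under positive Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study compact $n$-manifolds with $\Ric\geq n-1$ whose boundary has principal curvatures at least $\kappa$. For $\kappa=0$, X.~Wang asked whether the first eigenvalue of the boundary is at least that of the round model, and Li and Zhao recently showed that it need not be. We determine, asymptotically in the dimension, how much convexity makes the comparison true: the transition occurs at $\kappa\sim\sqrt n/\pi$. Above this value the spherical cap is the unique minimiser. Below it, and away from $\kappa=0$, the cap is not even a local minimiser. We also prove the comparison in every dimension when $\kappa^2\geq n+2$, which gives sharp area and volume bounds for $3$-manifolds. The tools are a weighted Bochner formula integrated along the normal geodesics, and explicit warped product perturbations.
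\end{abstract}

\section{Introduction}
Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n\geq3$ with non-empty boundary. Its outward unit normal is $\nu$, its second fundamental form is $\II(X,Y):=g(\nabla_X\nu,Y)$, and $\lambda_1(\pM)$ is the first non-zero eigenvalue of the Laplace--Beltrami operator of $\pM$. For a number $\kappa>0$, we assume
\begin{align}\label{eq:hyp}
  \Ric\geq (n-1)g, \qquad \II\geq\kappa\, g|_{\pM}.
\end{align}
The model for \eqref{eq:hyp} is the \emph{cap} $\mathbb B_\kappa$, the geodesic ball of radius $R:=\operatorname{arccot}\kappa$ in the unit sphere $\mathbb S^n$. We ask whether the cap has the smallest first boundary eigenvalue, that is, whether
\begin{align}\label{eq:W}
  \lambda_1(\pM)\geq (n-1)(1+\kappa^2).
\end{align}
The two limiting cases have opposite answers. For $\kappa=0$, this is a question of Wang~\cite{Wang}, and the answer is negative~\cite{LZ}. For $\kappa\to\infty$, it becomes after rescaling a theorem of Xia~\cite{Xia}. Our main theorem locates the change.

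\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there is an integer $n_\eps$ with the following properties.
\begin{itemize}
\item[(i)] If $n\geq3$ and $\kappa^2\geq n+2$, then \eqref{eq:hyp} implies \eqref{eq:W}, with equality if and only if $M$ is isometric to $\mathbb B_\kappa$.
\item[(ii)] The same conclusion holds if $n\geq n_\eps$ and $\pi^2\kappa^2\geq(1+\eps)n$.
\item[(iii)] If $n\geq n_\eps$, $\kappa\geq\eps$ and $\pi^2\kappa^2\leq(1-\eps)n$, then there are metrics on the closed $n$-ball, arbitrarily close in $C^\infty$ to that of $\mathbb B_\kappa$, such that
\begin{align}\label{eq:counter}
  \Ric>(n-1)g,\qquad \II>\kappa\, g|_{\pM},\qquad \lambda_1(\pM)<(n-1)(1+\kappa^2).
\end{align}
\end{itemize}
\end{theorem}

\paragraph{Notations.} Throughout, $m:=n-1$ and $N:=n-2$. The mean curvature $H$ is the trace of $\II$. The gradient and Laplacian of $\pM$ are $\nabla_\partial$ and $\Delta_\partial$.

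\paragraph{Remarks on Theorem~\ref{thm:main}.}
\begin{enumerate}
\item In terms of the radius of the cap, the threshold is $R\sim\pi/\sqrt n$. In particular, no fixed $\kappa>0$ implies \eqref{eq:W} in all dimensions.
\item Parts (i) and (ii) are global. They assume nothing on the topology, the volume or the sectional curvature of $M$.
\item The threshold is determined only asymptotically. For a given $n$, we do not find the exact set of $\kappa$ for which \eqref{eq:W} holds.
\end{enumerate}

\paragraph{One-dimensional heuristic.} The constant $\pi$ comes from an elementary alternative. Set $\rho:=\sqrt n/\kappa$. If $\rho<\pi$, the Riccati inequality
\begin{align}\label{eq:riccati}
  2b'>1+b^2
\end{align}
has a solution on $[-\rho,\rho]$, namely $b(x)=\tan(\theta x/2)$ with $1<\theta<\pi/\rho$. If $\rho>\pi$, there is instead a function $\alpha\in C_c^\infty(-1,1)$ with
\begin{align}\label{eq:wirtinger}
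  4\int(\alpha')^2<\rho^2\int\alpha^2.
\end{align}
We turn a solution of \eqref{eq:riccati} into a weight for the Bochner formula, and a solution of \eqref{eq:wirtinger} into a perturbation of the cap.

\paragraph{Outline of the proof of Theorem~\ref{thm:main}.} Section~\ref{sec:rays} recalls the comparison geometry of the geodesics normal to $\pM$. In Section~\ref{sec:bochner} we write a Bochner formula whose weight depends on the distance to $\pM$. A Ricci bound does not control the Hessian of this distance. We therefore add a correction term which is differentiated only along the normal geodesics, and which completes the squares. This reduces \eqref{eq:W} to differential inequalities for two functions of one variable, solved in Section~\ref{sec:weights}.

In Section~\ref{sec:linear} we linearise the problem among $O(n-1)$-invariant metrics. Section~\ref{sec:counter} constructs a perturbation which increases the Ricci curvature and the convexity and decreases $\lambda_1$. The pieces are assembled in Section~\ref{sec:final}.

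\paragraph{Related works.} Eigenvalue bounds of this kind go back to Reilly's formula~\cite{Reilly}. With it, Xia~\cite{Xia} proved that
\begin{align}\label{eq:Xia}
  \Ric\geq0 \text{ and } \II\geq\kappa>0 \quad\Longrightarrow\quad \lambda_1(\pM)\geq m\kappa^2.
\end{align}
For $\Ric\geq m$ and $\II\geq0$, the argument of Choi and Wang~\cite{CW} gives $\lambda_1(\pM)\geq m/2$, and X.~Wang asked whether the optimal bound is $m$~\cite[Proposition 7 and Remark 2]{Wang}. Building on an example of Zhu~\cite{Zhu}, Li and Zhao~\cite{LZ} disproved this by conformal perturbations of the hemisphere. The second fundamental forms of their examples tend to zero, whereas those in (iii) may be of size $\sqrt n$. Conformal perturbations also disprove Escobar's conjecture on the Steklov eigenvalue~\cite{SWW}. We do not know of an earlier proof of \eqref{eq:W} for any $\kappa$ when $n\geq3$.

Weighted Reilly formulas were developed by Qiu and Xia~\cite{QX}. Xia and Xiong~\cite{XX} used weights depending on the distance to the boundary, under a sectional curvature bound which controls their Hessian. In the proof of (iii), we share with~\cite{Zhu,LZ} the strategy of arguing at first order. We also use the familiar fact that shrinking the spherical fibre of a warped product increases the Ricci curvature along it (see for instance~\cite{Lott}).

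\paragraph{Application to $3$-manifolds.} Wang~\cite{Wang} combined \eqref{eq:Xia} with Hersch's inequality to prove that $|\pM|\leq4\pi/\kappa^2$ when $n=3$, $\Ric\geq0$ and $\II\geq\kappa$. His argument now gives the sharp bounds in positive curvature.

\begin{corollary}\label{cor:area}
If $n=3$ and \eqref{eq:hyp} holds with $\kappa\geq\sqrt5$, then
\[
 |\pM|\leq\frac{4\pi}{1+\kappa^2}\qquad\text{and}\qquad |M|\leq|\mathbb B_\kappa|.
\]
Equality in either bound holds only for $\mathbb B_\kappa$.
\end{corollary}

\section{Normal geodesics}\label{sec:rays}
In Sections~\ref{sec:rays} and~\ref{sec:bochner} we assume \eqref{eq:hyp}. Set
\[
 r:=R-\operatorname{dist}(\cdot,\pM),\qquad c:=\cot r.
\]
For $p\in\pM$, the \emph{ray} from $p$ is the inward normal geodesic up to its cut point. We parametrise it by $r\in(r_p,R]$. The rays cover $M$ up to a null set, and the volume element is $J(p,r)\,dr\,dp$ with $J(p,R)=1$.

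We use two classical facts. The Heintze--Karcher comparison~\cite{HK} gives
\begin{align}\label{eq:HK}
  r_p\geq0,\qquad \partial_rJ\geq mcJ.
\end{align}
By Kasue's theorem~\cite{Kasue}, if some point of $M$ is at distance $R$ from $\pM$, then $M$ is isometric to $\mathbb B_\kappa$.

\begin{lemma}\label{lem:dirichlet}
The first Dirichlet eigenvalue of $M$ is at least $m^2\kappa^2/4$.
\end{lemma}
\begin{proof}
Let $f$ be smooth and vanish on $\pM$. The integral of $\partial_r(f^2J)$ along each ray is non-positive. Since $c\geq\kappa$, \eqref{eq:HK} gives $m\kappa\|f\|_{L^2}^2\leq2\|f\|_{L^2}\|\nabla f\|_{L^2}$.
\end{proof}

\section{A weighted Bochner inequality}\label{sec:bochner}
This section reduces \eqref{eq:W} to the choice of two smooth odd functions $L,\phi$ of $r\in[-R,R]$, with $L\geq0$ on $[0,R]$. Primes denote $r$-derivatives. The weight is $w:=\exp(-2\int_0^rL)$. From $L$ we define
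\begin{align}\label{eq:defA}
  A:=\frac{L'+(m-1)cL-L^2-m}{c+L},\qquad \tau:=\frac{L-A}2,\qquad q:=c+\tau,
\end{align}
and
\begin{align}\label{eq:defU}
  k:=q'+q^2,\qquad l:=c\tau-1,\qquad U:=k+ml,\qquad B:=2k+2(m-1)l-2Lq.
\end{align}
As $c'=-1-c^2$, we have $k=\tau'+\tau^2+2c\tau-1$. Hence $A$, $U$ and $B$ are smooth at $r=0$. Finally, we set
\begin{align}\label{eq:defchi}
\begin{aligned}
  \psi&:=(L-\tau)q-\tau',\\
  \chi&:=2\psi q+m\big(c-A-c^2L-c\tau^2\big),\\
  E&:=\phi'+(mc-2q-2L)\phi+m(2c\tau-1).
\end{aligned}
\end{align}

\begin{definition}\label{def:adm}
The pair $(L,\phi)$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $A\geq0$, $\chi>0$ and $\phi\chi\geq\psi^2$ on $(0,R]$;
\item[(A2)] $\frac nmE>(\phi-L)^2$ on $(0,R]$;
\item[(A3)] $U>-m^2\kappa^2/4$ on $[0,R]$;
\item[(A4)] $(mc-\phi)(c+L)>m$ at $r=R$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:criterion}
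If an admissible pair exists, then \eqref{eq:hyp} implies \eqref{eq:W}, with equality only for $\mathbb B_\kappa$.
\end{proposition}

Before proving this, we establish a pointwise inequality. For a function $f$ on $M$ we write, along the rays,
\[
 u:=\partial_rf,\qquad v:=\partial_r^2f,\qquad X:=\nabla f-u\,\partial_r,\qquad Y:=\nabla_{\partial_r}X.
\]
We also set $\xi:=u-qf$ and $\zeta:=v-kf$, so that $\partial_r\xi=\zeta-q\xi$. Our vector field and correction term are
\begin{align*}
 \mathcal Z&:=w\big(\nabla_{\nabla f}\nabla f-(\Delta f)\nabla f+Bf\nabla f\big),\\
 \Psi&:=w\big(A|X|^2+\Phi\big),\qquad\text{where}\quad \Phi:=\phi\xi^2+2\psi f\xi+\chi f^2.
\end{align*}

Suppose that $-\Delta_\partial f=\lambda f$ on $\pM$. The boundary computation in Reilly's formula~\cite{Reilly} gives
\begin{align}\label{eq:flux}
\begin{aligned}
 \int_\pM g(\mathcal Z,\nu)+\Psi
 &=w\int_\pM -2u\Delta_\partial f-Hu^2-\II(\nabla_\partial f,\nabla_\partial f)+Bfu+A|\nabla_\partial f|^2+\Phi\\
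 &\leq w\int_\pM\mathcal B_\lambda,
\end{aligned}
\end{align}
where
\[
 \mathcal B_\lambda:=2\lambda fu-mcu^2-(c-A)\lambda f^2+Bfu+\Phi.
\]
Let $\lambda_*(r):=m(1+c^2)$. The definitions \eqref{eq:defchi} of $\psi$ and $\chi$ are equivalent to
\[
 2\psi=2mcq-2\lambda_*-B,\qquad \chi=2\psi q-mcq^2+(c-A)\lambda_*.
\]
Substituting $u=\xi+qf$ and using $2q-c+A=c+L$, we obtain, for every $r$ and every number $\delta$,
\begin{align}\label{eq:Bdelta}
 \mathcal B_{\lambda_*-\delta}=-(mc-\phi)\xi^2-2\delta f\xi-\delta(c+L)f^2.
\end{align}

\begin{lemma}\label{lem:pointwise}
If $\Delta f=Uf$, then along the rays
\begin{align}\label{eq:pointwise}
 \mathcal I:=\Div\mathcal Z+(\partial_r+mc)\Psi\geq w\Big(2|Y-\tau X|^2+\frac nm\zeta^2+2(\phi-L)\xi\zeta+E\xi^2\Big).
\end{align}
\end{lemma}
\begin{proof}
We first take $f$ arbitrary and write $D:=\Delta f$. By the Bochner formula and $w'=-2Lw$,
\begin{align*}
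 w^{-1}\Div\mathcal Z={}&|\nabla^2f|^2-D^2+\Ric(\nabla f,\nabla f)-2L\big(uv+X\cdot Y-Du\big)\\
 &+B\big(|X|^2+u^2+fD\big)+(B'-2LB)fu.
\end{align*}
We insert the inequalities
\begin{align}\label{eq:twoineq}
 |\nabla^2f|^2\geq v^2+2|Y|^2+\frac{(D-v)^2}m,\qquad \Ric(\nabla f,\nabla f)\geq m\big(|X|^2+u^2\big).
\end{align}
In the resulting lower bound for $\mathcal I/w$, the terms containing $X$ or $Y$ are
\[
 2|Y|^2-4\tau X\cdot Y+\big(m+B+A'-2LA+mcA\big)|X|^2.
\]
From \eqref{eq:defU}, $B=2\tau'+2\tau^2+2nc\tau-2m-2Lc-2L\tau$. Hence, by \eqref{eq:defA},
\[
 m+B+A'-2LA+mcA-2\tau^2=L'+(m-1)cL-L^2-m-A(c+L)=0.
\]
It follows that
\begin{align}\label{eq:IR}
 \mathcal I/w\geq2|Y-\tau X|^2+\mathcal R(D),
\end{align}
where
\begin{align*}
 \mathcal R(D):={}&v^2+\frac{(D-v)^2}m-D^2+mu^2-2Lu(v-D)+B(u^2+fD)\\
 &+(B'-2LB)fu+(\partial_r+mc-2L)\Phi.
\end{align*}

The expression $\mathcal R$ is a quadratic form in $(f,u,v,D)$ whose coefficients depend only on $r$. We may therefore compute it on the round sphere. There, consider the function $f(r)z$, where $f$ is an arbitrary function of $r$ and $z$ is a first spherical harmonic on $\mathbb S^m$. Let $u,v,\xi,\zeta$ refer to the radial factor $f$. The Laplacian of $f(r)z$ is $D_*z$, with
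\[
 D_*=v+mcu-\lambda_*f=Uf+d,\qquad d:=\zeta+mc\xi.
\]
For this function, both inequalities in \eqref{eq:twoineq} are equalities, and $Y-\tau X=\xi\nabla z$. Moreover, \eqref{eq:flux} is an equality on each geodesic sphere $\{r=\mathrm{const}\}$, with $\lambda=\lambda_*(r)$. We apply the divergence theorem between two such spheres, differentiate in $r$, and use \eqref{eq:Bdelta} with $\delta=0$. This gives
\begin{align}\label{eq:RDstar}
 \mathcal R(D_*)+2\lambda_*\xi^2=-(\partial_r+mc-2L)\big((mc-\phi)\xi^2\big).
\end{align}
Since the values of $f,u,v$ at a given $r$ are arbitrary, \eqref{eq:RDstar} is an algebraic identity, and so it also holds on $M$.

The coefficient of $D^2$ in $\mathcal R$ is $-(m-1)/m$. By the definition of $B$, the derivative of $\mathcal R$ at $D=Uf$ is $2L\xi-2\zeta/m$. Therefore
\begin{align*}
 \mathcal R(Uf)={}&\frac{m-1}md^2+2\Big(\frac\zeta m-L\xi\Big)d-2\lambda_*\xi^2\\
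 &-2(mc-\phi)\xi(\zeta-q\xi)+\big(\lambda_*+\phi'-(mc-2L)(mc-\phi)\big)\xi^2\\
 ={}&\frac nm\zeta^2+2(\phi-L)\xi\zeta+E\xi^2.
\end{align*}
Together with \eqref{eq:IR}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Suppose that $\lambda_1(\pM)=m(1+\kappa^2)-\delta$ with $\delta\geq0$. We show that $\delta=0$ and that $M$ is the cap. By \eqref{eq:Xia}, $\delta\leq m$.

By (A3) and Lemma~\ref{lem:dirichlet}, a first eigenfunction of $\pM$ extends to a solution of $\Delta f=Uf$ on $M$. The potential $U(r)$ is Lipschitz on $M$ and smooth near $\pM$. Hence $f$ is in $W^{3,p}$ for all $p<\infty$, and is smooth near $\pM$. In particular $f\in C^2$, the divergence theorem applies to $\mathcal Z$, and \eqref{eq:pointwise} holds almost everywhere.

By (A1) and (A2), we have $\Psi\geq0$ and $\mathcal I\geq0$. Along almost every ray, \eqref{eq:HK} gives
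\[
 \partial_r(\Psi J)+J\Div\mathcal Z=\mathcal IJ+(\partial_rJ-mcJ)\Psi\geq0.
\]
Since $J\Div\mathcal Z$ is integrable, $\Psi J$ has a limit $\omega(p)\geq0$ as $r\downarrow r_p$. We integrate over all rays and use \eqref{eq:flux} and \eqref{eq:Bdelta}:
\begin{align}\label{eq:master}
 \int_M\Big(\mathcal I+\Big(\frac{\partial_rJ}J-mc\Big)\Psi\Big)+\int_\pM\omega
 +w(R)\int_\pM\Big((mc-\phi)\xi^2+2\delta f\xi+\delta(c+L)f^2\Big)\leq0.
\end{align}
If $0<\delta\leq m$, the last quadratic form is positive definite by (A4), which contradicts \eqref{eq:master}. Thus $\delta=0$, and every term in \eqref{eq:master} vanishes.

Consider now almost any $p$ with $f(p)\neq0$. By (A2) and \eqref{eq:pointwise}, $\xi=0$ on the ray from $p$. Thus $\partial_rf=qf$, and $\Psi\geq w\chi f^2>0$ on this ray. It follows that $\partial_rJ=mcJ$. If $r_p>0$, these two linear equations show that $f$ and $J$ have non-zero limits at $r_p$, so that $\omega(p)>0$. Hence $r_p=0$, and Kasue's theorem applies.
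\end{proof}

\section{Admissible pairs}\label{sec:weights}
We give two solutions of the conditions of Definition~\ref{def:adm}. The first is explicit, and the second is asymptotically optimal.

\begin{lemma}\label{lem:explicit}
An admissible pair exists if $\kappa^2\geq n+2$.
\end{lemma}
\begin{proof}
The assumption means that $\sin^2r\leq1/(n+3)$ on $[0,R]$. Hence
\[
 W:=m\cos^2r-1\geq\tfrac23,\qquad \Theta:=1-(n+1)\sin^2r\geq\tfrac2{n+3}\geq2\sin^2r.
\]
We take
\[
 L:=\frac{m\sin r\cos r}W,\qquad \phi:=\frac{L\cos^2r}\Theta.
\]
Then $W'=-2LW$ and
\begin{align}\label{eq:Lode}
 L'+(m-2)cL-2L^2=m.
\end{align}
This gives $A=L$, and then
\[
 \tau=0,\qquad q=c,\qquad U=-n,\qquad \psi=Lc,\qquad \chi=\frac{mc\Theta}W.
\]
So $\phi\chi=\psi^2$ and (A1) holds. Condition (A3) holds because $m^2\kappa^2/4\geq n+2$.

Next, set $\tilde\phi:=\phi-L=mn\sin^3r\cos r/(W\Theta)$. By \eqref{eq:Lode},
\[
 E=\tilde\phi'+\big((m-2)c-2L\big)\tilde\phi=\tilde\phi\Big(nc-\tan r+\frac{2(n+1)\sin r\cos r}\Theta\Big).
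\]
We have $nc>\tan r$ and $2(n+1)W>mn\sin^2r$. Thus $E>\tilde\phi^2$, which implies (A2).

Finally, $\phi\leq mc\cos^2r/(2W)\leq\frac58mc$, since $m\geq2$ and $\cos^2r\geq\frac56$. At $r=R$ we get $(mc-\phi)(c+L)\geq\frac38m\kappa^2>m$, which is (A4).
\end{proof}

\begin{lemma}\label{lem:asymptotic}
Let $\eps\in(0,1)$. For $n$ large depending on $\eps$, an admissible pair exists if $\pi^2\kappa^2\geq(1+\eps)n$.
\end{lemma}
\begin{proof}
Let $\rho:=\pi/\sqrt{1+\eps}$ and fix $\theta\in(1,\pi/\rho)$. The variable $x:=\sqrt m\tan r$ stays in $[-\rho,\rho]$. On this interval, the function
\[
 h(x):=\frac{2b(x)}x-1,\qquad\text{where}\quad b(x):=\tan\frac{\theta x}2,
\]
is smooth and even, and $h\geq\theta-1>0$. We take
\[
 L:=\Big(1+\frac hm\Big)\tan r,\qquad \phi:=\Lambda\tan r,
\]
where the constant $\Lambda$ is independent of $m$ and is chosen below.

For any function $j(x)$, we have $\partial_r(j\tan r)=(1+x^2/m)(xj)_x$. With errors which are uniform in $C^1([-\rho,\rho])$, \eqref{eq:defA} gives
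\[
 cA=h+O(m^{-1}),\qquad c\tau=\frac{1-h}2+O(m^{-1}),\qquad \frac qc=1+O(m^{-1}).
\]
Then \eqref{eq:defchi} gives $\psi=h+\frac12xh_x+O(m^{-1})$, and
\begin{align*}
 \frac\chi c&=2h+xh_x-h-x^2h-\frac{x^2(1-h)^2}4+O(m^{-1})\\
 &=2b_x-1-b^2+O(m^{-1})\\
 &=(\theta-1)(1+b^2)+O(m^{-1}).
\end{align*}
Choose $\Lambda>\max h$ such that $\Lambda(\theta-1)>\max(h+\frac12xh_x)^2$. Then (A1) holds for large $m$. So does (A2), because $E=m(\Lambda-h)+O(1)$ and $(\phi-L)^2=O(m^{-1})$. Finally, (A3) and (A4) follow from $U=O(m)$, $\phi=O(m^{-1/2})$ and $\kappa^2\geq m/\pi^2$.
\end{proof}

\section{Invariant perturbations of the cap}\label{sec:linear}
We now turn to part (iii). This section reduces \eqref{eq:counter} to inequalities for two functions of two variables. From here on, the auxiliary symbols of Sections~\ref{sec:rays}--\ref{sec:weights} are released, and we set $S:=\sin R$ and $C:=\cos R$.

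We write the points of $\mathbb S^n$ near $\mathbb B_\kappa$ as $(\sqrt V\cos t,\sqrt V\sin t,y\vartheta)$, where $y\geq0$, $\vartheta\in\mathbb S^N$ and $V:=1-y^2$. The round metric is
\[
 g_0=V^{-1}dy^2+Vdt^2+y^2g_{\mathbb S^N}.
\]
In the variables
\[
 x:=\kappa\tan t,\qquad \eta:=y/S,
\]
the cap $\{\sqrt V\cos t\geq C\}$ is the half-disc $\{x^2+\eta^2\leq1,\ \eta\geq0\}$. We call $\{y=0\}$ the \emph{axis}.

Let $e_1,e_2$ be the unit vectors in the directions $\partial_y,\partial_t$. On $\partial\mathbb B_\kappa$, the function $x$ is a first spherical harmonic, and $\nu=\nu_1e_1+\nu_2e_2$ with
\begin{align}\label{eq:nu}
 \nu_1=\frac{\kappa y}{\sqrt V}=\frac{C\eta}{\sqrt V},\qquad \nu_2=\frac x{\sqrt V}.
\end{align}
The unit tangent to a meridian of the boundary is $e:=-\nu_2e_1+\nu_1e_2$, and $e(y)=-x$.

Let $F,G$ be smooth functions of $(y,t)$ near the half-disc, even in each variable, with $F=0$ on the axis. Define the smooth functions
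\begin{align}\label{eq:PQZ}
 P:=\frac{F_y}y+G,\qquad Q:=-y^{-N}(y^mG)_y+\frac{y^2P}V-\frac{F_{tt}}{V^2},\qquad Z:=\frac{\kappa F_t}{xV}.
\end{align}

\begin{proposition}\label{prop:linear}
Assume that, on the closed half-disc,
\begin{align}
 P>0,\qquad Q&>\frac{NF_t^2}{y^2V^2P},\label{eq:B1}\\
 \frac{2(N-1)F}{y^2}+P-2G&>0.\label{eq:B2}
\end{align}
Assume also that, on the arc $\eta=\sqrt{1-x^2}$,
\begin{align}\label{eq:B3}
 \nu_1^2P\geq|Z|,\qquad \int_{-1}^1y^m(P-G-Z)\,dx<0.
\end{align}
Then there are metrics satisfying \eqref{eq:counter} arbitrarily close in $C^\infty$ to that of $\mathbb B_\kappa$.
\end{proposition}
\begin{proof}
For small $s$, let $g_s:=a^2dy^2+b^2dt^2+y^2g_{\mathbb S^N}$, where
\[
 a^{-2}:=V-2sF,\qquad b:=\sqrt V\exp\Big(s\int_0^y\frac yV\Big(G-\frac{2F}V\Big)dy\Big).
\]
These metrics are smooth across the axis, since $a$ and $b$ are even in $y$ and $a=1$ at $y=0$. The function $b$ is chosen so that $a^{-2}b_y/b=-y+syG+O(s^2)$. A dot denotes the $s$-derivative at $s=0$.

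\medskip\noindent\emph{The Ricci curvature.} In the frame $(e_1,e_2)$ of the base metric $a^2dy^2+b^2dt^2$,
\begin{align}\label{eq:hessy}
 -\frac{\nabla^2y}y=\frac1{ya^2}\begin{pmatrix}a_y/a&a_t/b\\a_t/b&-b_y/b\end{pmatrix}
 =I+s\begin{pmatrix}P-G&F_t/(yV)\\F_t/(yV)&-G\end{pmatrix}+O(s^2).
\end{align}
The Gauss curvature of the base is $K=-\frac1{ab}\big((b_y/a)_y+(a_t/b)_t\big)$. It equals $1$ at $s=0$, and
\[
 \dot K=-(yG)_y+\frac{y^2P}V-\frac{F_{tt}}{V^2}=Q+NG.
\]
The Ricci tensor of $g_s$ has no mixed base--fibre components. It equals $KI-N\nabla^2y/y$ on the base, and $(N-1)(1-a^{-2})/y^2-\operatorname{tr}(\nabla^2y)/y$ along the fibre, the trace being taken on the base. The first variation of the Ricci endomorphism is therefore
\begin{align}\label{eq:T}
 T=\begin{pmatrix}NP+Q&NF_t/(yV)\\NF_t/(yV)&Q\end{pmatrix}
\end{align}
on the base, and the left-hand side of \eqref{eq:B2} along the fibre. By \eqref{eq:B1} and \eqref{eq:B2}, it is positive definite on the closed cap. Hence $\Ric_{g_s}>mg_s$ on a fixed neighbourhood of the cap, for small $s>0$.

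\medskip\noindent\emph{The second fundamental form.} We move the boundary by $s\omega(x)\nu$, where $\omega$ is smooth and even, and call $M_s$ the resulting ball with the metric $g_s$. Let $\kappa_1$ be the principal curvature of $\partial M_s$ along the meridians, and $\kappa_2$ the one along the fibres.

In the round metric, the displacement changes the shape operator at the rate $-\nabla_\partial^2\omega-(1+\kappa^2)\omega$. Thus
\[
 \dot\kappa_2=\beta_0(x)+S^{-2}(x\omega'-\omega),
\]
where $\beta_0$, the contribution of the change of metric, is smooth and even on $[-1,1]$. For any smooth even $j$, the equation $x\omega'-\omega=j$ has the smooth even solution
\[
 \omega(x)=-j(0)+x\int_0^x\frac{j(z)-j(0)}{z^2}\,dz.
\]
We can therefore arrange that $\dot\kappa_2=\beta$, for any given constant $\beta>0$.

Differentiating $\nu(y)=\kappa_2y$ along a meridian gives the Codazzi equation
\[
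 (\kappa_1-\kappa_2)\,e(y)=y\,e(\kappa_2)+\frac yN\Ric(e,\nu).
\]
Its first variation is $-x(\dot\kappa_1-\beta)=\frac yNT(e,\nu)$. Using \eqref{eq:nu} and \eqref{eq:T}, we find
\begin{align}\label{eq:kappa1}
 \kappa(\dot\kappa_1-\beta)=\nu_1^2P-(\nu_1^2-\nu_2^2)Z.
\end{align}
This holds for $0<|x|<1$, and so everywhere by continuity. By \eqref{eq:B3}, $\dot\kappa_1\geq\beta$. Hence $\II>\kappa$ on $\partial M_s$ for small $s>0$.

\medskip\noindent\emph{The eigenvalue.} The boundary is a warped product over a meridian, with warping function $y$. Consequently,
\[
 \Ric_{\partial M_s}(e,e)=-N\frac{e(e(y))}y=N\Big(\kappa_1\kappa_2-\frac{\nabla^2y(e,e)}y\Big).
\]
By \eqref{eq:hessy} and \eqref{eq:nu}, the first variation of $-\nabla^2y(e,e)/y$ is $\nu_2^2P-G-2\nu_2^2Z$. With \eqref{eq:kappa1}, we obtain
\begin{align}\label{eq:Ricbdy}
 \Ric_{\partial M_s}(e,e)=N\big(1+\kappa^2+s(P-G-Z+2\kappa\beta)\big)+O(s^2).
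\end{align}

Let $\lambda(s)$ be the first non-zero eigenvalue of $\partial M_s$ among $O(N+1)$-invariant functions. It is simple at $s=0$. So it depends smoothly on $s$, and has a smooth family of eigenfunctions $f_s$ with $f_0=x$. As in Lichnerowicz's theorem, the Bochner formula on $\partial M_s$ reads
\[
 \frac Nm\lambda(s)\int|\nabla_\partial f_s|^2=\int\Ric_{\partial M_s}(e,e)|\nabla_\partial f_s|^2+\int\Big|\nabla_\partial^2f_s-\frac{\Delta_\partial f_s}mg_s|_{\partial M_s}\Big|^2.
\]
The last integral is $O(s^2)$, because the Hessian of $x$ is pure trace. At $s=0$, the measure $|\nabla_\partial x|^2\,d\mathrm{vol}$ projects to a constant multiple of $y^mdx$. Hence \eqref{eq:Ricbdy} gives
\[
 \dot\lambda\int_{-1}^1y^m\,dx=m\int_{-1}^1y^m(P-G-Z+2\kappa\beta)\,dx.
\]
By \eqref{eq:B3}, this is negative if $\beta$ is small. Then $\lambda_1(\partial M_s)\leq\lambda(s)<m(1+\kappa^2)$ for small $s>0$.
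\end{proof}

\section{Construction of the perturbation}\label{sec:counter}
\begin{proposition}\label{prop:construction}
Let $\eps\in(0,1)$, and suppose that $\kappa\geq\eps$ and $\pi^2\kappa^2\leq(1-\eps)n$. For $n$ large depending on $\eps$, there exist $F,G$ satisfying the assumptions of Proposition~\ref{prop:linear}.
\end{proposition}

We first define $F$ and $G$, and then check the assumptions in three lemmas. For large $n$,
\[
 \gamma:=\frac1{NS^2}=\frac{1+\kappa^2}N\leq\frac{1-\eps/2}{\pi^2}.
\]
The first Dirichlet eigenvalue of $(-1,1)$ is $\pi^2/4$. So there are an even function $\alpha\in C_c^\infty(-1,1)$ and a number $\delta>0$, both depending only on $\eps$, such that
\begin{align}\label{eq:alpha}
 \int_{-1}^1\big(\alpha^2-4\gamma(\alpha')^2\big)dx\geq4\delta.
\end{align}
Choose $\eta_0>0$ so that $\operatorname{supp}\alpha\times[0,2\eta_0]\subset\{x^2+\eta^2<1\}$. Then choose $\sigma\in C_c^\infty(\eta_0,2\eta_0)$ with $\int\eta\sigma^2d\eta=1$. In this section, the constants in $O(\cdot)$ depend only on these choices, and hence only on $\eps$. Note that $V\geq C^2\geq\eps^2/2$ on the cap.

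We write $F=F_0+F_1$ and $G=G_0+G_1$. The main part is defined by
\begin{align*}
 \Omega&:=\sigma(\eta)^2\alpha(x)^2,\\
 \mu&:=\Big(\int_0^\eta z\sigma(z)^2dz\Big)\big(\alpha^2+\gamma(\alpha^2)''-4\gamma(\alpha')^2\big),\\
 \mathcal F&:=S^{-2}\Omega-\mu,
\end{align*}
and
\[
 F_1:=-\frac{y^{2-m}}{N-1}\mathcal F,\qquad G_1:=y^{-m}\mu.
\]
Both $F_1$ and $G_1$ vanish for $\eta\leq\eta_0$.

The remaining part depends only on $y$, and serves to make the inequalities strict. Let $\eta_*\in(0,\eta_0)$, to be chosen last. Let $P_0(y)$ be smooth, positive and constant near $0$, with
\[
 y^mP_0\leq\delta\ \text{ everywhere},\qquad y^mP_0=\delta\ \text{ for }\eta\geq\eta_*.
\]
Let $\varpi(\eta)\in(0,1]$ be smooth for $\eta>0$, equal to $\eta^{m-2}$ near $0$, and equal to $1$ for $\eta\geq\eta_0$. Set
\[
 G_0:=-\delta y^{-m}\int_0^\eta z\varpi(z)\,dz,\qquad F_0:=\int_0^yy(P_0-G_0)\,dy.
\]
Near the axis, $G$ is a negative constant and $F$ is a positive multiple of $y^2$. Thus $F$ and $G$ have the required smoothness and parity. From \eqref{eq:PQZ},
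\begin{align}\label{eq:ymP}
 y^mP=y^mP_0+S^{-2}\Omega-\frac{\eta\mathcal F_\eta}{N-1}.
\end{align}
We shall also use the derivative
\[
 \mathcal D:=S\partial_t=\Big(C+\frac{S^2x^2}C\Big)\partial_x.
\]
Its coefficient is $1+O(S^2)$ in $C^1([-1,1])$.

\begin{lemma}\label{lem:B1}
For large $n$, \eqref{eq:B1} holds for every choice of $\eta_*$.
\end{lemma}
\begin{proof}
For $\eta\leq\eta_0$, we have $F_t=0$, $P=P_0>0$ and $Q=\delta\eta^2\varpi y^{-m}+y^2P_0/V$. This is positive, including on the axis.

Now let $\eta\geq\eta_0$. Since $\Omega_\eta=O(\sqrt\Omega)$ and $NS\geq\sqrt N$,
\[
 \frac{\eta\mathcal F_\eta}{N-1}=O\Big(\frac1{\sqrt N}\frac{\sqrt\Omega}S+\frac1N\Big).
\]
Using $2\sqrt{\delta\Omega}/S\leq S^{-2}\Omega+\delta$, we deduce from \eqref{eq:ymP} that
\begin{align}\label{eq:Pest}
 y^mP=\big(1+O(N^{-1/2})\big)\big(S^{-2}\Omega+\delta\big)>0.
\end{align}

By \eqref{eq:PQZ},
\[
 \frac{y^mQ}{\eta^2}=\delta-\frac{\mu_\eta}\eta+\frac{S^2y^mP}V+\frac{\mathcal D^2\mathcal F}{(N-1)V^2}.
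\]
The last three terms satisfy
\begin{gather*}
 \frac{\mu_\eta}\eta=\Omega+\gamma\Omega_{xx}-4\gamma\sigma^2(\alpha')^2,\qquad
 \frac{S^2y^mP}V\geq\Omega-O(N^{-1/2}),\\
 \frac{\mathcal D^2\mathcal F}{(N-1)V^2}=\frac{S^{-2}\Omega_{xx}+O(1)}{N-1}=\gamma\Omega_{xx}+O(N^{-1}).
\end{gather*}
Here we used \eqref{eq:Pest}, $V\leq1$ and $V^{-1}=1+O(S^2)$. Hence
\begin{align}\label{eq:Qest}
 \frac{y^mQ}{\eta^2}\geq\delta+4\gamma\sigma^2(\alpha')^2-O(N^{-1/2}).
\end{align}

On the other hand, $\mathcal D\mathcal F/V=2S^{-2}\sigma^2\alpha\alpha'+O(1)$. By Cauchy--Schwarz,
\[
 \frac{(\mathcal D\mathcal F)^2}{V^2}\leq\big(S^{-2}\Omega+\delta\big)\big(4S^{-2}\sigma^2(\alpha')^2+O(1)\big).
\]
With \eqref{eq:Pest}, this gives
\[
 \frac{y^m}{\eta^2}\cdot\frac{NF_t^2}{y^2V^2P}=\frac N{(N-1)^2}\frac{(\mathcal D\mathcal F)^2}{V^2y^mP}\leq4\gamma\sigma^2(\alpha')^2+O(N^{-1/2}).
\]
For large $N$, the right-hand side is smaller than that of \eqref{eq:Qest}.
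\end{proof}

\begin{lemma}\label{lem:B3}
For large $n$, \eqref{eq:B3} holds for every choice of $\eta_*$.
\end{lemma}
\begin{proof}
Near the arc, both $\Omega$ and $\mu_\eta$ vanish. Thus $P=P_0$ there, by \eqref{eq:ymP}. Since $\mu$ is even in $x$,
\[
 y^mZ=\frac{C\eta^2}{(N-1)V}\frac{\mathcal D\mu}x=O(N^{-1}).
\]
For $\eta\leq\eta_0$ we have $Z=0$, and for $\eta\geq\eta_0$ we have $y^m\nu_1^2P\geq C^2\eta_0^2\delta$. This proves the first inequality.

On the arc, our choice of $\eta_0$ and $\sigma$ gives $\mu=\alpha^2+\gamma(\alpha^2)''-4\gamma(\alpha')^2$. So $\int\mu\,dx\geq4\delta$ by \eqref{eq:alpha}. As $y^mP_0\leq\delta$ and $-y^mG_0\leq\delta/2$, we conclude that
\[
 \int_{-1}^1y^m(P-G-Z)\,dx\leq2\delta+\delta-4\delta+O(N^{-1})<0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:B2}
For fixed $n$ and $\kappa$, \eqref{eq:B2} holds if $\eta_*$ is small enough.
\end{lemma}
\begin{proof}
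For $\eta\leq\eta_0$, we have $F/y^2>0$, $P>0$ and $G<0$. For $\eta\geq\eta_0$, the functions $F_1$, $P$ and $G$ do not depend on $\eta_*$, while
\[
 F_0\geq\delta\int_{S\eta_*}^{S\eta_0}y^{1-m}\,dy.
\]
Since $m\geq2$, this tends to infinity as $\eta_*\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:construction}]
Take $n$ large enough for Lemmas~\ref{lem:B1} and~\ref{lem:B3}, and then choose $\eta_*$ by Lemma~\ref{lem:B2}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:final}
The boundary of $\mathbb B_\kappa$ is a round sphere of radius $(1+\kappa^2)^{-1/2}$, so the cap realises equality in \eqref{eq:W}. Parts (i) and (ii) follow from Proposition~\ref{prop:criterion}, applied to the pairs of Lemma~\ref{lem:explicit} and Lemma~\ref{lem:asymptotic} respectively. Part (iii) follows from Propositions~\ref{prop:linear} and~\ref{prop:construction}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:area}]
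A compact $3$-manifold with $\Ric\geq0$ and strictly convex boundary is diffeomorphic to a ball~\cite[Theorem 2.11]{FL}. So $\pM$ is a sphere, and Hersch's inequality~\cite{Hersch} gives $\lambda_1(\pM)|\pM|\leq8\pi$. By Theorem~\ref{thm:main}(i), $\lambda_1(\pM)\geq2(1+\kappa^2)$, and the area bound follows.

By \eqref{eq:HK}, $J\leq\sin^2r/\sin^2R$. Hence
\[
 |M|\leq\frac{|\pM|}{\sin^2R}\int_0^R\sin^2r\,dr\leq4\pi\int_0^R\sin^2r\,dr=|\mathbb B_\kappa|.
\]
Equality in either bound forces equality in \eqref{eq:W}, and then $M$ is the cap.
\end{proof}

\end{document}
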